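\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\p}{\mathfrak p}
\newcommand{\Kbar}{\overline K}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

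\begin{document}

\title[Fields generated by points on elliptic curves]{The fields generated by the points of an elliptic curve determine its geometric isogeny class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, let $X/K$ be a curve, and let $\mathcal L(X;K)$ be the set of extensions of $K$ generated by a single point of $X$. Mazur and Rubin asked whether this set determines $X$ up to geometric isomorphism. Kim and Yu found counterexamples among CM elliptic curves and asked about curves without CM.

We prove that two genus one curves with the same set of fields always have geometrically isogenous Jacobians. This answers the question of Kim and Yu affirmatively for every elliptic curve with no rational isogeny of prime degree. The proof constructs quadratic extensions in which a given elliptic curve gains rank, while a given abelian variety not having it as an isogeny factor gains no points.
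\end{abstract}
\maketitle

\section{\bf Introduction}

This article studies how much of an elliptic curve can be recovered from the fields of definition of its points. Let $K$ be a number field with algebraic closure $\Kbar$ and absolute Galois group $G_K$. For a variety $X/K$, put
\[
\cL(X;K)=\{K(x): x\in X(\Kbar)\}.
\]
Mazur and Rubin \cite[Question 1.9]{MR18} asked whether smooth projective curves $X$ and $Y$ with $\cL(X;K)=\cL(Y;K)$ must be isomorphic over $\Kbar$, and they proved this when one curve has genus zero. Kim and Yu \cite{KY} recently gave counterexamples in genus one, consisting of isogenous elliptic curves with complex multiplication (CM). They ask whether the answer is positive for non-CM elliptic curves \cite[Question 2]{KY}.

The difficulty is that $\cL(X;K)$ does not record which point generates a field. A field generated by a torsion point on one curve might be generated by a point of infinite order on the other. To show that a field is missing from $\cL(Y;K)$, we therefore have to bound a Mordell--Weil rank.

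\subsection{Main contributions}
Our first result shows that the statement of Mazur and Rubin is true for all pairs of genus one curves once isomorphism is replaced by isogeny. One inclusion suffices, and the second variety may have any dimension.

\begin{thmx}\label{thm:A}
Let $X/K$ be a curve of genus one with Jacobian $E$, and let $Y/K$ be a variety which embeds over $\Kbar$ in an abelian variety $B$. If $\cL(X;K)\setminus\cL(Y;K)$ is finite, then $\Hom_{\Kbar}(E,B)\neq 0$. In particular, if $Y$ is also a curve of genus one, then the Jacobians of $X$ and $Y$ are isogenous over $\Kbar$.
\end{thmx}

By the examples of Kim and Yu, ``isogenous'' cannot be improved to ``isomorphic'' in this generality. Without CM we obtain the following.

\begin{corx}\label{cor:B}
Let $X$ and $Y$ be curves of genus one over $K$ such that $\cL(X;K)\setminus\cL(Y;K)$ is finite, and suppose that the Jacobian $E$ of $X$ has no CM. Then $Y$ is isomorphic over $\Kbar$ to $E/C$ for some finite cyclic $G_K$-stable subgroup $C$. If $E$ has no $K$-rational isogeny of prime degree, then $X$ and $Y$ are isomorphic over $\Kbar$.
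\end{corx}

Over every number field, the elliptic curves with no CM and no such isogeny have density one when ordered by height \cite{Duke,Zyw10}.

\begin{remark}
Corollary \ref{cor:B} does not answer the question of Kim and Yu in full. We do not decide whether two isogenous non-CM curves with different $j$-invariants can generate the same fields. See Section \ref{sec:end}.
\end{remark}

Both statements follow from a result on ranks.

\begin{thmx}\label{thm:C}
Let $E/K$ be an elliptic curve and let $B/K$ be an abelian variety with $\Hom_{\Kbar}(E,B)=0$. There are a finite extension $M/K$ and infinitely many quadratic extensions $L/M$ such that
\[
\rank E(L)>\rank E(M)\qquad\text{and}\qquad B(L)=B(M).
\]
\end{thmx}

The proof has three parts. First, although the $2$-power division fields of $E$ and $B$ are entangled through the Weil pairing, some Galois element fixes all of $E[2^\infty]$ and only finitely many points of $B[2^\infty]$. Second, after an isogeny and a finite extension, $B$ has a quadratic twist whose $2$-Selmer group comes entirely from torsion. Third, we twist by four more primes, with Frobenius prescribed by the first part, in such a way that $E$ acquires a point. This point produces torsors under the dual of the twist of $B$, and reciprocity for these torsors keeps the rank of that twist equal to zero.

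\subsection{Related results}
The closest work is \cite{KY}. Besides giving their counterexamples, Kim and Yu prove that the fields generated by \emph{torsion} points determine an elliptic curve up to $K$-isogeny, and up to $K$-isomorphism in the non-CM case. For the full sets $\cL$, they observe that equality forces the two curves to gain rank in the same cyclic extensions of a given prime degree, with finitely many exceptions. To our knowledge, equality of the full sets was not previously known to imply an isogeny.

Controlling Selmer groups through the choice of twisting primes is a method of Mazur and Rubin \cite{MR10,MR18}. Twisting by a product of four linear forms, made prime by a theorem of Kai \cite{Kai}, is an idea of Koymans and Pagano \cite{KP}; see also \cite{ABHS,Zyw25}. Those papers bound ranks by a first descent on abelian varieties chosen for the purpose. Here $E$ and $B$ are given, and non-isogenous curves can have isomorphic $2$-Selmer groups in all their quadratic twists \cite{MR15}. The reciprocity argument of Section \ref{sec:four} gets past this. It moves a point along a congruence, as in the visibility constructions of \cite{CM}, and uses the resulting ramified classes in the manner of Kolyvagin. Smith's results \cite{Smith} on higher Selmer groups concern the family of all twists, and do not supply the rational points that we need on $E$.

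\subsection{Outline of paper}
Section \ref{sec:descent} collects facts on $2$-descent. Sections \ref{sec:galois}, \ref{sec:minimal} and \ref{sec:four} carry out the three parts described above. We prove the main results in Section \ref{sec:proofs} and discuss the remaining case in Section \ref{sec:end}.

\subsection{Conventions}
\subsubsection*{Twists}
For an abelian variety $B$ over a field $F$ of characteristic zero, $B^\vee$ is its dual and $V_2B$ is its rational $2$-adic Tate module. For $d\in F^\times$, let $\chi_d\colon G_F\to\{\pm1\}$ be the character of $F(\sqrt d)$. We identify the points of the twist $B^d$ with $B(\overline F)$, with $\tau\in G_F$ acting by $Q\mapsto\chi_d(\tau)\tau Q$. The dual of $B^d$ is $(B^\vee)^d$.

\subsubsection*{Square classes}
We regard $V(F)=F^\times/F^{\times2}$ as an $\F_2$-vector space. Hilbert symbols $(\ ,\ )$ and the Weil pairing $e\colon B[2]\times B^\vee[2]\to\F_2$ are written additively. For a nonarchimedean local field $F$, we write $\delta_F\in V(F)$ for the class defining the unramified quadratic extension. For a finite set $S$ of finite places, $\cO_S$ is the ring of $S$-integers.

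\section{\bf Recollections on $2$-descent}\label{sec:descent}

Let $B/F$ have dimension $g$, and assume that $\sqrt{-1}\in F$ and $B[4]\subseteq B(F)$. Then $B^\vee[4]\subseteq B^\vee(F)$ as well. Put $A=B[2]$. The Kummer map of $B^d$ takes the form
\[
\kappa_d\colon B^d(F)/2B^d(F)\hookrightarrow H^1(F,A)=V(F)\otimes A .
\]
If $T\in A$ and $2R=T$, then $\kappa_d(T)$ is represented by $\tau\mapsto(\chi_d(\tau)-1)R$. Hence
\begin{equation}\label{eq:torsion}
\kappa_d(T)=d\otimes T\qquad(T\in A).
\end{equation}

Over a local field, the cup product of $a\otimes T$ with $b\otimes R\in V(F)\otimes B^\vee[2]$ is $(a,b)\,e(T,R)$. The Kummer images of $B^d$ and of its dual are orthogonal for this pairing. If $\xi\in H^1(F,(B^\vee)^d)$ is the image of $\eta\in H^1(F,B^\vee[2])$, then the Tate pairing of $Q\in B^d(F)$ with $\xi$ is $\kappa_d(Q)\cup\eta$. Over a number field, the local Tate pairings of a global point with a global class sum to zero. For these facts, see \cite[Chapter I, \S\S3 and 6]{Milne}.

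\begin{lemma}\label{lem:local}
Suppose that $F$ is a finite extension of $\Q_p$, and let $\Lambda_d$ be the image of $\kappa_d$.
\begin{enumerate}
\item We have $d\otimes A\subseteq\Lambda_d\subseteq d^\perp\otimes A$.
\item If $p=2$, then $\dim\Lambda_d=2g+g[F:\Q_2]$.
\item If $p$ is odd and $d$ is not a square, then $\Lambda_d=d\otimes A$.
\item If $p$ is odd, $d$ is a unit and $B$ has good reduction, then $\Lambda_d=\delta_F\otimes A$, the group of unramified classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:torsion} for $B$ and $B^\vee$, together with orthogonality. The group $B^d(F)$ has a finite index subgroup isomorphic to $\mathbb Z_p^{g[F:\Q_p]}$. This gives (2). It also gives $\dim\Lambda_d=2g$ for odd $p$, and hence (3). Part (4) is the usual description of the Kummer image at a good place.
\end{proof}

\section{\bf Separating the $2$-power division fields}\label{sec:galois}

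The use of minuscule weights in the next proof follows Khare and Larsen \cite{KL}.

\begin{prop}\label{prop:sigma}
Let $E$ be an elliptic curve and $B$ an abelian variety over a number field $K$, with $\Hom_{\Kbar}(E,B)=0$. There is an element $\sigma\in G_K$ which acts trivially on $E[2^\infty]$ and has only finitely many fixed points in $B^\vee[2^\infty]$.
\end{prop}

\begin{proof}
Let $G$ be the identity component of the Zariski closure of the image of $G_K$ in $\GL(V_2E\oplus V_2B)$. We use four known facts.
\begin{enumerate}
\item[(a)] The group $G$ is reductive, and $\Hom_G(V_2E,V_2B)=\Hom_{\Kbar}(E,B)\otimes\Q_2=0$ \cite{Faltings}.
\item[(b)] The group $G$ contains the scalars, and the Galois image contains an open subgroup of $G(\Q_2)$ \cite{Bog}.
\item[(c)] The Hodge--Tate decomposition at a place above $2$ defines a cocharacter $\mu$ of $G_{\C_2}$. Its weights are $0$ and $1$, and each occurs once on $V_2E$ \cite[\S3]{Pink}.
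\item[(d)] The weights of each irreducible constituent of $(V_2E\oplus V_2B)\otimes\C_2$ form a single orbit under the Weyl group \cite[Corollary 5.11]{Pink}.
\end{enumerate}

Choose a maximal torus $\mathbf T\subseteq G_{\C_2}$ containing the image of $\mu$. Let $\epsilon_1,\epsilon_2$ be its weights on $V_2E$, numbered so that $\langle\epsilon_1,\mu\rangle=1$, and let $\mathbf T'$ be the identity component of $\ker\epsilon_1\cap\ker\epsilon_2$.

Suppose that a weight $\lambda$ of $V_2B$ is trivial on $\mathbf T'$. Then $\lambda=a\epsilon_1+b\epsilon_2$ with $a,b\in\Q$. Restricting to scalars gives $a+b=1$, and pairing with $\mu$ gives $a\in\{0,1\}$. Thus $\lambda$ is a weight of $V_2E$. By (d), two irreducible constituents sharing a weight have the same highest weight, so they are isomorphic. This contradicts (a).

Let $H$ be the identity component of the kernel of $G\to\GL(V_2E)$. Since $H_{\C_2}$ contains $\mathbf T'$, the function $\det(1-h\mid V_2B)$ is not identically zero on $H$. By (b), the Galois image contains a Zariski dense subgroup of $H$. Hence some $\sigma$ is trivial on $V_2E$ and has no eigenvalue $1$ on $V_2B\cong V_2B^\vee$.
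\end{proof}

\section{\bf Twists with minimal Selmer group}\label{sec:minimal}

In this section we construct a twist whose Selmer group is as small as \eqref{eq:torsion} allows. The main obstacle lies at the places above $2$.

\subsection{Semistable subspaces}
Let $V$ and $A$ be finite-dimensional vector spaces over a field, with $\dim V=2m$, and let $\Lambda\subseteq V\otimes A$ be a subspace. For a subspace $W\subseteq A$, put
\[
\Lambda_W=\Lambda\cap(V\otimes W),\qquad \theta(W)=\dim\Lambda_W-m\dim W.
\]

\begin{defn}
We call $\Lambda$ \textsf{semistable} if $\theta(A)=0$ and $\theta(W)\leq0$ for every $W\subseteq A$.
\end{defn}

\begin{lemma}\label{lem:max}
Among the subspaces that maximize $\theta$, there is one which contains all the others.
\end{lemma}

\begin{proof}
We have $\Lambda_W\cap\Lambda_{W'}=\Lambda_{W\cap W'}$ and $\Lambda_W+\Lambda_{W'}\subseteq\Lambda_{W+W'}$. Therefore $\theta(W)+\theta(W')\leq\theta(W\cap W')+\theta(W+W')$, and a sum of maximizers is a maximizer.
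\end{proof}

We need the following theorem on spaces of matrices.

\begin{theorem}[see {\cite[\S\S1.2 and 5]{IQS}}]\label{thm:blowup}
Let $k$ be algebraically closed and let $\mathcal B\subseteq M_n(k)$ be a linear subspace. Suppose that $\dim\sum_{b\in\mathcal B}bU\geq\dim U$ for every subspace $U\subseteq k^n$. Then $\mathcal B\otimes M_s(k)$ contains an invertible matrix for some $s\geq1$.
\end{theorem}

\begin{prop}\label{prop:lagrangian}
Let $V$ be a symplectic space over $\F_2$ and let $\Lambda\subseteq V\otimes A$ be semistable. For some $r\geq1$, the orthogonal sum $V^r$ has a Lagrangian subspace $Z$ with $(Z\otimes A)\cap\Lambda^r=0$.
\end{prop}

\begin{proof}
The annihilator $\Lambda^\perp\subseteq V\otimes A^*$ is semistable. Indeed, $\Lambda^\perp\cap(V\otimes W^\perp)$ is the annihilator of $\Lambda+V\otimes W$, and so has dimension $m\dim W^\perp+\theta(W)$. Put $C=A\oplus A^*$ and $\Theta=\Lambda\oplus\Lambda^\perp\subseteq V\otimes C$. For $W\subseteq C$ with projection $W'$ to $A^*$, the sequence
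\[
0\to\Lambda_{W\cap A}\to\Theta_W\to(\Lambda^\perp)_{W'}
\]
is exact, so $\Theta$ is semistable. It remains so over $k=\overline{\F}_2$, because the subspace given by Lemma \ref{lem:max} is Galois stable and descends to $\F_2$.

Let $\mathcal B$ be the space of maps $\lambda\otimes1\colon\Theta_k\to k^m\otimes C_k$, where $\lambda\in\Hom(V_k,k^m)$. The source and target have equal dimension. Given $U\subseteq\Theta_k$, let $W$ be the smallest subspace of $C_k$ with $U\subseteq V_k\otimes W$. The images of $U$ under $\mathcal B$ span $k^m\otimes W$, whose dimension is at least $\dim U$ by semistability. Theorem \ref{thm:blowup} now gives $\lambda\colon V_k^s\to k^{ms}$ such that $\lambda\otimes1$ is bijective on $\Theta_k^s$.

This $\lambda$ is defined over a finite field. Restricting scalars from that field, and multiplying $s$ by its degree, we may assume that $\lambda$ is defined over $\F_2$. Then $Z_1=\ker\lambda$ has dimension $ms$, and
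\[
V^s\otimes A=(Z_1\otimes A)\oplus\Lambda^s,\qquad V^s\otimes A^*=(Z_1\otimes A^*)\oplus(\Lambda^\perp)^s.
\]
Taking annihilators in the second equality shows that $Z_2=Z_1^\perp$ also satisfies $(Z_2\otimes A)\cap\Lambda^s=0$.

An alternating form over $\F_2$ is the sum of a bilinear form and its transpose. We can therefore choose a linear map $\gamma\colon Z_2\to V^s$ with $(z,z')=(\gamma z,z')+(\gamma z',z)$ for all $z,z'\in Z_2$. The subspace
\[
Z=\{(y+\gamma z+z,\ y+\gamma z): y\in Z_1,\ z\in Z_2\}\subseteq V^s\oplus V^s
\]
is then isotropic of dimension $2ms$, hence Lagrangian. If $(x_1,x_2)\in(Z\otimes A)\cap\Lambda^{2s}$, then $x_1+x_2\in(Z_2\otimes A)\cap\Lambda^s=0$. It follows that $x_1=x_2\in(Z_1\otimes A)\cap\Lambda^s=0$. Take $r=2s$.
\end{proof}

\subsection{The places above $2$}\label{subsec:two}
For the rest of this section, let $B/K$ be a nonzero abelian variety whose stable Faltings height $h(B)$ is minimal in its $K$-isogeny class. Every $K$-isogeny class has such a member, since the class is finite. Put $A=B[2]$.

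Fix a finite extension $K_1/K$ containing $\sqrt{-1}$ and $K(B[4])$, with the following properties at each place $v\mid2$:
\begin{itemize}
\item $B$ has split semistable reduction, say of toric rank $t_v\geq 0$;
\item for every $W\subseteq A$, the component group of $B/W$ has $2$-rank $t_v$.
\end{itemize}
To arrange the second property, recall that the component group is the cokernel of the monodromy pairing. This is a $t_v\times t_v$ integer matrix, which is multiplied by the ramification index under base change \cite{SGA}. An extension with even ramification indices above $2$ makes all its entries even. Both properties persist in finite extensions of $K_1$.

Let $M/K_1$ be finite. For a finite place $v$ of $M$, write $V_v=V(M_v)$ and $\delta_v=\delta_{M_v}$, and let $\Lambda_v\subseteq V_v\otimes A$ be the Kummer image of the unramified quadratic twist $B^{\delta_v}$. Using Lemma \ref{lem:local}(1), define
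\[
\overline V_M=\bigoplus_{v\mid2}\delta_v^\perp/\langle\delta_v\rangle,\qquad
\overline\Lambda_M=\bigoplus_{v\mid2}\Lambda_v/(\delta_v\otimes A)\ \subseteq\ \overline V_M\otimes A .
\]
As $\sqrt{-1}\in M$, the Hilbert symbols are alternating. They make $\overline V_M$ a symplectic space of dimension $2m=[M:\Q]$.

\begin{prop}\label{prop:semistable}
The subspace $\overline\Lambda_M$ is semistable.
\end{prop}

\begin{proof}
Lemma \ref{lem:local}(2) gives $\theta(A)=0$. Let $W\subseteq A$, let $\phi\colon B\to B/W$ be the quotient map, and let $v\mid 2$. The group $\Lambda_v\cap(V_v\otimes W)$ is the kernel of $H^1(M_v,W)\to H^1(M_v,B^{\delta_v})$, so it is isomorphic to $(B/W)^{\delta_v}(M_v)/\phi B^{\delta_v}(M_v)$. By \cite[Lemma 3.8]{Schaefer}, its order is
\[
\#W\cdot|\phi'(0)|_v^{-1}\cdot\frac{c_v((B/W)^{\delta_v})}{c_v(B^{\delta_v})}.
\]
Here $c_v$ is the Tamagawa number, $\phi'(0)$ is the determinant of $\phi$ on the Lie algebras of the N\'eron models, and $|\ |_v$ is the normalized absolute value. An unramified twist does not change $|\phi'(0)|_v$. Frobenius acts by $-1$ on both twisted component groups, so both Tamagawa numbers equal $2^{t_v}$. Consequently
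\[
\dim(\overline\Lambda_M)_W=\log_2\prod_{v\mid2}|\phi'(0)|_v^{-1}.
\]
Faltings' isogeny formula \cite[Lemma 5]{Faltings} reads
\[
h(B/W)-h(B)=\frac12\log\#W-\frac1{2m}\log\prod_{v\mid2}|\phi'(0)|_v^{-1}.
\]
Combining the two, we find
\begin{equation}\label{eq:theta}
\theta(W)=\frac{2m}{\log2}\bigl(h(B)-h(B/W)\bigr).
\end{equation}
The right side is unchanged when $W$ is replaced by a $G_K$-conjugate. Hence the largest maximizer $W_0$ of $\theta$ is $G_K$-stable, and $B/W_0$ is $K$-isogenous to $B$. By \eqref{eq:theta} and the minimality of $h(B)$, we get $\theta(W_0)\leq0$.
\end{proof}

\subsection{The global construction}

\begin{prop}\label{prop:minimal}
Let $M_0/K_1$ be finite. There is an integer $r\geq1$ with the following property. If $M/M_0$ has degree $r$ and every place of $M_0$ above $2$ splits completely in $M$, then there is $d_0\in M^\times$ such that
\[
\Sel_2(B^{d_0}/M)=d_0\otimes A,
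\]
and $d_0$ has odd valuation at some place not above $2$ where $B$ has good reduction.
\end{prop}

\begin{proof}
Take $r$ from Proposition \ref{prop:lagrangian} applied to $\overline\Lambda_{M_0}$. The splitting condition identifies $(\overline V_M,\overline\Lambda_M)$ with $(\overline V_{M_0}^{\,r},\overline\Lambda_{M_0}^{\,r})$. Thus $\overline V_M$ has a Lagrangian $\overline Z$ with $(\overline Z\otimes A)\cap\overline\Lambda_M=0$.

\emph{A local Lagrangian.} Choose a finite set $S$ of finite places of $M$ which contains the places above $2$, the bad places of $B$, and a principal prime $(\varpi)$, and for which $\cO_S$ is a principal ideal domain. Put $V_S=\bigoplus_{v\in S}V_v$ and $\Lambda_S=\bigoplus_{v\in S}\Lambda_v$. Let $(\ ,\ )_S$ be the sum of the Hilbert symbols.

Let $D\subseteq V_S$ be the span of the $\delta_v$, and put $\delta=\sum_{v\in S}\delta_v$. Then $D$ is isotropic and $D^\perp/D=\overline V_M$. Choose an orthogonal decomposition $V_S=\overline V_M\perp(D\oplus D')$, with $D'$ isotropic and dual to $D$. By Lemma \ref{lem:local}(1), we have $\Lambda_S=\overline\Lambda_M\oplus(D\otimes A)$. Therefore
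\[
Z=\overline Z\oplus\langle\delta\rangle\oplus(D'\cap\delta^\perp)
\]
is a Lagrangian of $V_S$ satisfying
\begin{equation}\label{eq:Z}
(Z\otimes A)\cap\Lambda_S=\delta\otimes A.
\end{equation}

\emph{The twist.} The group $\cU=\cO_S^\times/\cO_S^{\times2}$ injects into $V_S$, because $M$ has no unramified quadratic extension split at all places of $S$. It is isotropic by Hilbert reciprocity. Since $(\delta,\varpi)_S=1$, we have $\delta\notin\cU$. Choose a complement to $\cU\cap Z$ in $Z$ which contains $\delta$, and a basis $z_0,\dots,z_b$ of this complement with sum $\delta$.

By weak approximation and Dirichlet's theorem for ray classes, we may successively choose generators $\pi_0,\dots,\pi_b$ of distinct primes of $\cO_S$, such that $\pi_j$ has class $z_j$ in $V_S$ and is a square modulo $\pi_i$ for $i<j$. Since $(z_i,z_j)_S=0$, reciprocity shows that $\pi_i$ is also a square modulo $\pi_j$. Put $d_0=\pi_0\cdots\pi_b$. Its class in $V_S$ is $\delta$, and it has valuation $1$ at $\pi_0$.

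\emph{The Selmer group.} Let $\widetilde Z\subseteq\cU\oplus\langle\pi_0,\dots,\pi_b\rangle$ consist of the classes whose localization at each $\pi_i$ lies in $\langle d_0\rangle=\langle\pi_i\rangle$. By Lemma \ref{lem:local}(3) and (4),
\[
\Sel_2(B^{d_0}/M)=\{x\in\widetilde Z\otimes A: x_S\in\Lambda_S\}.
\]
Every $\pi_j$ lies in $\widetilde Z$. By reciprocity, $u\in\cU$ lies in $\widetilde Z$ if and only if $(u,z_i)_S=0$ for all $i$. As $u$ is already orthogonal to $\cU\cap Z$, this means that $u\in Z^\perp=Z$. Thus $\widetilde Z=(\cU\cap Z)\oplus\langle\pi_0,\dots,\pi_b\rangle$. Localization maps this group isomorphically onto $Z$ and sends $d_0$ to $\delta$. The result follows from \eqref{eq:Z}.
\end{proof}

\section{\bf Twisting by four primes}\label{sec:four}

We use the following special case of Kai's extension of the Green--Tao--Ziegler theorem to number fields.

\begin{theorem}[{\cite[Proposition 13.2]{Kai}}]\label{thm:kai}
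Let $S$ be a finite set of finite places of a number field $M$, containing those above $2$ and $3$, such that $\cO_S$ is a principal ideal domain. Let $b_0,\dots,b_3\in\cO_S$ have pairwise differences in $\cO_S^\times$. For $v\in S$, let $U_v\subseteq M_v^2$ be nonempty and open. Then there is $(w,u)\in\cO_S^2$, lying in every $U_v$, such that the elements $w-b_iu$ generate four distinct nonzero prime ideals of $\cO_S$.
\end{theorem}

\begin{prop}\label{prop:four}
Let $E$ be an elliptic curve and $B$ an abelian variety over a number field $M$, with $\sqrt{-1}\in M$ and $B[4]\subseteq B(M)$. Put $A=B[2]$. Let $n\geq1$, let $N$ be a group with $B^\vee[2]\subseteq N\subseteq B^\vee(M)[2^n]$, and put $N'=\{R'\in B^\vee(\overline M):2R'\in N\}$. Assume that:
\begin{enumerate}
\item $E[2^{n+1}]\subseteq E(M)$;
\item the fixed points on $N'$ of some $\sigma\in\Gal(M(N')/M)$ are exactly the points of $N$;
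\item some $d_0\in M^\times$ satisfies the conclusion of Proposition \ref{prop:minimal}.
\end{enumerate}
Then, for every finite set $\Sigma$ of finite places, there is $d\in M^\times$ such that $B^d(M)$ is finite, $L=M(\sqrt d)$ is ramified at a place outside $\Sigma$, and $E(L)\neq E(M)$.
\end{prop}

\begin{proof}
\emph{Step 1: the twist.} The extension $M(N')/M$ is abelian of exponent dividing $2$, and is unramified at the good places of $B$ not above $2$. By (3), it does not contain $\sqrt{d_0}$. Extend $\sigma$ to $\Omega=M(N',\sqrt{d_0})$ so that $\sigma\sqrt{d_0}=-\sqrt{d_0}$. Choose a place $v_0$, unramified in $\Omega$, with Frobenius $\sigma$.

Write $E\colon y^2=(x-a_1)(x-a_2)(x-a_3)$ with all $a_i\neq0$. Put $T_i=(a_i,0)$ and $T_0=O$. Choose a finite set $S\supseteq\Sigma\cup\{v_0\}$ containing the bad places of $B$, such that $\cO_S$ is a principal ideal domain in which $6$, $d_0$, the $a_i$ and the $a_i-a_j$ for $i\neq j$ are units.

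Let $\nu_{v_0}$ be a uniformizer at $v_0$, and put $\nu_v=1$ for the other $v\in S$. Define
\[
U_v=\{(w,u): w\in d_0\nu_vM_v^{\times2},\ u\in\nu_vM_v^{\times2},\ |w/u|_v<\varepsilon\}.
\]
Take $\varepsilon>0$ so small that, on each $U_v$, the elements $1-a_iw/u$ are squares and every point of $E^{d_0}(M_v)$ with $x$-coordinate $u/w$ lies in $2^nE^{d_0}(M_v)$. This is possible because that subgroup is an open neighborhood of $O$.

Apply Theorem \ref{thm:kai} with $b_0=0$ and $b_i=a_i^{-1}$. We obtain distinct primes
\[
\p_0=(w),\qquad\p_i=(u-a_iw)\quad(i=1,2,3).
\]
Their generators $w/d_0$ and $u-a_iw$ lie in $\nu_vM_v^{\times2}$ for all $v\in S$. By Artin reciprocity, all four primes have Frobenius $\sigma$ in $\Omega/M$. Put
\[
d=w\prod_{i=1}^3(u-a_iw),\qquad P=\bigl(u/w,\ \sqrt d/w^2\bigr)\in E^d(M).
\]
Then $L=M(\sqrt d)$ is ramified at each $\p_i$, and $P\in E(L)\setminus E(M)$. For $v\in S$, the quotient $d/d_0$ is a square in $M_v$, and $P\in2^nE^d(M_v)$.

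The points $P$ and $T_i$ have the same reduction at the prime of $L$ above $\p_i$. The points of $E^d(M_{\p_i})$ which reduce to $O$ there form a pro-$p$ group with $p$ odd. Hence
\begin{equation}\label{eq:P}
P-T_i\in2^nE^d(M_{\p_i})\qquad(0\leq i\leq3).
\end{equation}

\emph{Step 2: torsors constructed from $P$.} Let $\alpha\colon E[2^n]\to N$ be any homomorphism. Both groups consist of $M$-rational points, so $\alpha$ is equivariant for the twisted Galois actions. Let
\[
\xi_\alpha\in H^1(M,(B^\vee)^d)
\]
be the image under $\alpha$ of the Kummer class of $P$ in $H^1(M,E^d[2^n])$. It vanishes at the places of $S$ and at $\p_0$, where $P$ is divisible by $2^n$. At finite places outside $S\cup\{\p_0,\dots,\p_3\}$ it is unramified, and so vanishes by good reduction. The infinite places are complex. Thus $\xi_\alpha$ can be locally nonzero only at $\p_1,\p_2,\p_3$.

Fix $i\in\{1,2,3\}$. Choose $\widetilde T_i\in E(M)$ with $2^n\widetilde T_i=T_i$, which is possible by (1). Choose $R_i'\in N'$ with $2R_i'=\alpha(-2\widetilde T_i)$. By \eqref{eq:P}, the Kummer class of $P$ at $\p_i$ is represented by $\tau\mapsto(\chi_d(\tau)-1)\widetilde T_i$. Hence $\xi_\alpha$ is represented there by $\tau\mapsto(1-\chi_d(\tau))R_i'$. Adding the coboundary $\chi_d(\tau)\tau R_i'-R_i'$ gives the cocycle
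\[
\tau\longmapsto\chi_d(\tau)(\tau R_i'-R_i')=\tau R_i'-R_i'\in B^\vee[2].
\]
This is an unramified homomorphism. So, at $\p_i$, the class $\xi_\alpha$ is the image of
\begin{equation}\label{eq:xi}
\delta_{\p_i}\otimes\beta(T_i),\qquad\text{where }\ \beta(T_i)=\sigma R_i'-R_i'.
\end{equation}

The map $\beta$ is the composite
\[
E[2]\xrightarrow{\ \sim\ }E[2^n]/2E[2^n]\xrightarrow{\ \alpha\ }N/2N\longrightarrow B^\vee[2].
\]
The first arrow is inverse to multiplication by $2^{n-1}$, and the last sends $2R'$ to $\sigma R'-R'$. The last arrow is injective by (2), and it is bijective because $\#(N/2N)=\#N[2]=\#B^\vee[2]$. Since $E[2^n]$ is free over $\mathbb Z/2^n\mathbb Z$ and $2^nN=0$, every homomorphism $\beta\colon E[2]\to B^\vee[2]$ arises from some $\alpha$.

\emph{Step 3: reciprocity.} Let $Q\in B^d(M)$. By Lemma \ref{lem:local}(3), the localization of $\kappa_d(Q)$ at $\p_i$ is $d\otimes Q_i$ for some $Q_i\in A$. We have $(d,\delta_{\p_i})_{\p_i}=1$, because $d$ has odd valuation at $\p_i$. Summing the local Tate pairings of $Q$ with $\xi_\alpha$ and using \eqref{eq:xi}, we obtain
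\[
0=\sum_{i=1}^3e(Q_i,\beta T_i)=e(Q_1+Q_3,\beta T_1)+e(Q_2+Q_3,\beta T_2).
\]
The values $\beta T_1$ and $\beta T_2$ are arbitrary, so $Q_1=Q_2=Q_3$.

\emph{Step 4: the rank is zero.} Put $x=\kappa_d(Q-Q_1)\in V(M)\otimes A$. By \eqref{eq:torsion}, it vanishes at $\p_1,\p_2,\p_3$, and it equals $d\otimes(Q_0-Q_1)$ at $\p_0$. Consider the $A$-valued Hilbert symbols $(x,d_0)_v$, which sum to zero. They vanish for $v\in S$ by Lemma \ref{lem:local}(1), since $d$ and $d_0$ have the same class there. They vanish at $\p_1,\p_2,\p_3$, and also outside $S\cup\{\p_0,\dots,\p_3\}$, where both entries are unramified. At $\p_0$ the symbol is $Q_0-Q_1$, since $d_0$ is a nonsquare unit there. Hence $x$ vanishes at $\p_0$ too.

It follows that $x$ satisfies all the local conditions for $B^{d_0}$. By (3), we have $x=d_0\otimes T$ for some $T\in A$. As $x$ vanishes at $\p_1$, where $d_0$ is not a square, we get $T=0$. Thus $Q-Q_1\in2B^d(M)$.

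We have shown that $A$ surjects onto $B^d(M)/2B^d(M)$. This quotient has dimension $\dim A+\rank B^d(M)$, so the rank is zero.
\end{proof}

\section{\bf Proofs of Theorems \ref{thm:A} and \ref{thm:C} and Corollary \ref{cor:B}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:C}}
Write $B_0$ for the given abelian variety. We may assume that $B_0\neq0$, since otherwise we can replace it by an elliptic curve not geometrically isogenous to $E$. Let $B$ have minimal height in the $K$-isogeny class of $B_0$, and choose $K_1$ as in Section \ref{subsec:two}.

Let $\sigma\in G_{K_1}$ be given by Proposition \ref{prop:sigma}. The group $N$ of its fixed points in $B^\vee[2^\infty]$ is finite and contains $B^\vee[2]$. Choose $n$ with $2^nN=0$, and define $N'$ as in Proposition \ref{prop:four}. The field
\[
M_0=K_1(N,E[2^{n+1}])
\]
is fixed by $\sigma$. Let $r$ be the integer attached to $M_0$ by Proposition \ref{prop:minimal}.

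By weak approximation, there is a monic polynomial of degree $r$ over $M_0$ which has $r$ distinct roots in each completion above $2$, and is Eisenstein at some other place that is unramified in $M_0(N')$. Let $M$ be generated over $M_0$ by one of its roots. The places above $2$ split completely in $M$, so Proposition \ref{prop:minimal} provides $d_0$. Also $M\cap M_0(N')=M_0$, so some element of $\Gal(M(N')/M)$ acts on $N'$ as $\sigma$ does. All hypotheses of Proposition \ref{prop:four} now hold.

Let $\Sigma$ contain the bad places of $E\times B_0$ and all places of residue characteristic at most $2[M:\Q]+1$. Take $d$ and $L$ from Proposition \ref{prop:four}. Let $\mathfrak P$ be a prime of $L$ which is ramified over a place outside $\Sigma$, and let $\tau$ generate $\Gal(L/M)$.

We claim that, for $J\in\{E,B_0\}$, finiteness of $J^d(M)$ implies $J(L)=J(M)$. For $Q\in J(L)$, the point $\tau Q-Q$ lies in $J^d(M)$, so it is torsion. It reduces to zero modulo $\mathfrak P$, since $\tau$ acts trivially on the residue field. If $p$ is the residue characteristic, then the absolute ramification index of $\mathfrak P$ is less than $p-1$, so reduction is injective on torsion. Hence $\tau Q=Q$, as claimed.

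The group $B_0^d(M)$ is finite, because $B_0^d$ is isogenous to $B^d$. Therefore $B_0(L)=B_0(M)$. On the other hand $E(L)\neq E(M)$, so $E^d(M)$ is infinite and $\rank E(L)>\rank E(M)$. Enlarging $\Sigma$ gives infinitely many fields $L$. \qed

\subsection{Proof of Theorem \ref{thm:A}}
Suppose that $\Hom_{\Kbar}(E,B)=0$. Choose a finite extension $K'/K$ over which $X\cong E$, and over which $B$ and the embedding of $Y$ are defined. Theorem \ref{thm:C} gives a finite extension $M/K'$ and infinitely many quadratic extensions $L/M$ with $X(L)\neq X(M)$ and $Y(L)=Y(M)$.

For each $L$, choose $x_L\in X(L)\setminus X(M)$. Then $M\cdot K(x_L)=L$, so the fields $K(x_L)$ are distinct. If $K(x_L)=K(y)$ with $y\in Y(\Kbar)$, then $y\in Y(L)=Y(M)$. This gives $K(x_L)\subseteq M$, which is false. Hence $\cL(X;K)\setminus\cL(Y;K)$ is infinite. \qed

\subsection{Proof of Corollary \ref{cor:B}}
Let $E'$ be the Jacobian of $Y$. By Theorem \ref{thm:A}, and because $E$ has no CM, the group $\Hom_{\Kbar}(E,E')$ is infinite cyclic. A generator $\phi$ has cyclic kernel $C$. Every element of $G_K$ sends $\phi$ to $\pm\phi$, so $C$ is $G_K$-stable. If $C\neq0$, then any of its subgroups of prime order is the kernel of a $K$-rational isogeny. Both assertions follow. \qed

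\section{\bf Concluding remarks}\label{sec:end}

The case left open by Corollary \ref{cor:B} needs a different kind of input. Suppose that $E$ and $E'$ are $K$-isogenous and that $L\in\cL(E;K)\setminus\cL(E';K)$. Then $E'(L)$ is the union of the finitely many subgroups $E'(M)$ with $K\subseteq M\subsetneq L$, so one of them has finite index. Thus neither curve gains rank in that extension $L/M$, and the new points of $E$ arise by dividing old ones. This leads to the following question.

\begin{question}
Let $\phi\colon E\to E'$ be a cyclic $K$-isogeny of degree greater than one between non-CM elliptic curves. Are there a finite extension $M/K$ and a point $P\in E(\Kbar)\setminus E(M)$ such that $E'(M(P))=E'(M)$?
\end{question}

Such a point would satisfy $\phi(P)\in E'(M)$, and $K(P)$ would not belong to $\cL(E';K)$. For fixed $M$ there are only finitely many candidates for $M(P)$. One therefore cannot choose the ramified primes freely, as we did in Section \ref{sec:four}.

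\end{document}
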